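\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{esint}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\slope}{\mathfrak{s}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\dx}{\ud x}
\newcommand{\dy}{\ud y}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Lip}{\operatorname{Lip}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}

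\title{Planar and wrinkled regions in a uniaxially stretched thin film with arbitrary prestrain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
We consider a stretched F\"oppl--von K\'arm\'an film of thickness $h$ with a transversal prestrain $f$. For $f(x)=x$, Bella showed that the excess of the minimal energy over the relaxed one, divided by $h$, converges to the value of a scalar problem. We prove this for every $f=f(x)\in L^2$, and show that the limit is finite if and only if the global slope of $f_+$ is integrable. We also treat the case of an infinite limit. A convex scalar problem gives the order of the excess energy for all bounded prestrains, and its exact leading term for all continuous prestrains, but not for all bounded ones. A jump of height $J$ in $f_+$ costs $4Jh|\ln h|$. Finally, we identify the prefactor for all bounded non-negative prestrains $f(x,y)$.
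\end{abstract}

\section{Introduction}

A thin sheet which is pulled in one direction, and has too much length in the other, forms wrinkles. As the thickness $h$ tends to zero, its minimal energy converges to the minimum $\mathcal E_0$ of a relaxed problem, and the cost of the wrinkles appears in the excess over $\mathcal E_0$. For a radially stretched annulus, the standard example in the physics literature \cite{Dav}, Bella and Kohn \cite{BK} proved that this excess is of order $h$. Their upper bound refines the wrinkles near the edge of the wrinkled region, in the spirit of the branching construction of Kohn and M\"uller \cite{KM}.

To go beyond the scaling law, Bella \cite{Bella} studied a rectangular film, stretched in the $x$-direction and prestrained in the $y$-direction by the amount $f(x)=x$. His main theorem states that
\begin{equation}\label{bella}
 \lim_{h\to0}\frac{\inf E_h-\mathcal E_0}{h}
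\end{equation}
exists, lies in $(0,\infty)$, and is given by scalar constrained variational problems. Bella and Marziani \cite{BM} strengthened this to $\Gamma$-convergence, and Marziani \cite{Mar} proved the corresponding result for the annulus. In each of these works the length to be wasted is one explicit function, which vanishes linearly along a single transition curve. It is known that other situations can be more expensive; for instance, logarithmic factors appear in the study of hanging drapes \cite{BKdrapes}.

In this paper we remove all assumptions on the profile $f(x)$. Theorem~\ref{thm1} identifies the limit \eqref{bella} for every $f\in L^2$, and gives an explicit necessary and sufficient condition for it to be finite. The wrinkled region may have infinitely many components, and $f$ may vanish at any rate at their endpoints. The condition can fail even for monotone and absolutely continuous $f$, and then one asks for the leading term of the excess energy. Theorem~\ref{thm2} shows that a convex scalar problem gives this term for every continuous $f$, whatever its order is, and that continuity cannot be replaced by boundedness. Theorem~\ref{thm3} computes the leading term for prestrains with jumps. Theorem~\ref{thm4} extends Theorem~\ref{thm1} to a length excess which depends on both variables. All these results concern the minimal energy; we do not address $\Gamma$-convergence.

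The paper is organized as follows. Section~\ref{s:setting} contains the statements, and Section~\ref{s:heur} the elementary properties of the scalar functional. The upper bounds are proved in Section~\ref{s:ub}. The construction in \cite{Bella} rests on regularity estimates for the scalar ground state. We use instead a system of nested wave packets, whose errors are controlled by quantities of the size of the energy itself. The lower bounds are in Section~\ref{s:lb}, and the finiteness criterion is in Section~\ref{s:scalar}. In Section~\ref{s:lemma} we prove the lemma behind Theorem~\ref{thm2}: for continuous $f$, the divergent part of the energy can be carried by wrinkles of small slope.

\medskip
\noindent{\bf Notation:} We write $I=[-1,1]$, $\T=\R/2\Z$, $\Omega=I\times\T$ and $\av g=\int_I\fint_\T g\dy\dx$. A prime denotes the derivative in $x$, $\|\cdot\|$ is the norm of $L^2(I)$, $g_\pm=\max(\pm g,0)$, and $\cM$ is the uncentered Hardy--Littlewood maximal operator in one variable. Unless stated otherwise, $C$ is a universal constant, $a\lesssim b$ means $a\le Cb$, and $a\sim b$ means $a\lesssim b\lesssim a$.

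\section{Setting and the main results}\label{s:setting}

Let $0<h\le1$ and $f\in L^2(\Omega)$. For an in-plane displacement $W\in H^1(\Omega;\R^2)$ with symmetric gradient $e(W)$, and an out-of-plane displacement $U\in H^2(\Omega)$, let
\[
 E_h(W,U):=\av{\Big|e(W)+\tfrac12\nabla U\otimes\nabla U-f\,e_2\otimes e_2\Big|^2+h^2|\nabla^2U|^2}
 -2\fint_\T W_1(1,y)-W_1(-1,y)\dy .
\]
We always assume that $f_-$ does not depend on $y$, and we set
\[
 \mathcal E_0:=-2+\av{f_-^2},\qquad \Delta_h:=\inf E_h-\mathcal E_0,\qquad F:=2f_+ .
\]
For $f=x$ this is the energy of \cite{Bella}, and $\mathcal E_0=-5/3$.

For $\rho\in L^1(I)$ we define
\begin{equation}\label{sigma}
 \sigma(\rho):=\inf\Big\{2\sum_j\|b_j\|\,\|b_j'\| :\ b_j\in H^1(I),\ \sum_jb_j^2=\rho\Big\},
\end{equation}
where the sums are at most countable. We put $\sigma(\rho)=\infty$ if there is no such decomposition, in particular if $\rho$ is not non-negative. We also need the global slope (cf.\ \cite[Chapter 1]{AGS})
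\[
 \slope\rho(x):=\esssup_{z\in I}\frac{(\rho(x)-\rho(z))_+}{|x-z|}.
\]

\begin{theorem}\label{thm1}
For every $f=f(x)\in L^2(I)$,
\[
 \lim_{h\to0}\frac{\Delta_h}{h}=\sigma(2f_+)\in[0,\infty],
 \qquad\text{and}\qquad
 \sigma(2f_+)\sim\int_I\slope f_+\dx .
\]
In particular, $\Delta_h=O(h)$ if and only if $\slope f_+\in L^1(I)$.
\end{theorem}

For $f=x$ the limit is the constant of \cite{Bella}. It is finite for every Lipschitz $f$. If $f\le0$ on $[-1,0]$, and $f$ is non-negative, non-decreasing and concave on $(0,1]$, then $\slope f_+(x)=f_+(x)/x$, and the criterion becomes the Dini condition $\int_0^1f(x)x^{-1}\dx<\infty$. It holds for $x^\alpha$, $0<\alpha\le1$, and fails for $(3-\ln x)^{-1}$.

To describe the cases in which the limit is infinite we let
\[
 \cP(\rho):=\av{\tfrac14(\rho-F)^2+f_-\rho},\qquad
 K_h:=\inf_{0\le\rho\in L^2(I)}\big\{\cP(\rho)+h\sigma(\rho)\big\}.
\]
This is a convex problem for one function of one variable.

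\begin{theorem}\label{thm2}
Let $f=f(x)\in L^2(I)$, with $f_+$ bounded and not constant.
\begin{itemize}
 \item[(a)] We have $K_h\le\Delta_h\le C(K_h+h^2)$, where $C$ depends only on $\|f_+\|_\infty$. Moreover $h^2=o(K_h)$.
 \item[(b)] If $f_+$ is continuous, then $\Delta_h/K_h\to1$ as $h\to0$.
 \item[(c)] There is an $f$ taking only two values for which $\limsup_{h\to0}\Delta_h/K_h>1$.
\end{itemize}
\end{theorem}

Every exponent in $(0,1)$ occurs:

\begin{cor}\label{cor}
Let $0<\alpha<1$. If $f=f(x)$ and $f_+\in C^{0,\alpha}(I)$, then $\Delta_h=O(h^{2\alpha/(1+\alpha)})$. This is the exact order for $f=\sum_{n\ge0}2^{-n\alpha}(1+\cos(2^n\pi x))$.
\end{cor}

\begin{theorem}\label{thm3}
Let $f=f(x)\in L^2(I)$, and let $f_+$ have bounded variation and no Cantor part. Then
\[
 \lim_{h\to0}\frac{\Delta_h}{h|\ln h|}=\lim_{h\to0}\frac{K_h}{h|\ln h|}
 =4\sum_{x\in(-1,1)}|f_+(x+)-f_+(x-)| .
\]
\end{theorem}

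If $f_+$ depends on $y$, the lines $y=\mathrm{const}$ can exchange an amount of length which is affine in $x$. This turns out to be their only interaction.

\begin{theorem}\label{thm4}
Let $f\in L^2(\Omega)$, with $f_+$ bounded and $f_-$ independent of $y$; for example, let $0\le f\in L^\infty(\Omega)$. Then
\[
 \lim_{h\to0}\frac{\Delta_h}{h}=\inf_{\alpha_0,\alpha_1}\fint_\T\sigma\big(2f_+(\cdot,y)+\alpha_0(y)+x\alpha_1(y)\big)\dy,
\]
where $\alpha_0,\alpha_1\in L^\infty(\T)$ have mean zero. The limit is finite if and only if $\av{\slope f_+}<\infty$, the slope being taken in $x$.
\end{theorem}

The assumption on $f_-$ keeps the lines of tension parallel. We leave open the case in which it fails, as well as the case of unbounded $f_+$ depending on $y$.

\section{The scalar functional and some heuristics}\label{s:heur}

Put $w=W-xe_1$. We expand the square around the stress $e_1\otimes e_1+f_-e_2\otimes e_2$ and use $\av{f_-W_{2,y}}=0$ to get
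\begin{equation}\label{excess}
 E_h(W,U)-\mathcal E_0=\av{\Big|e(w)+\tfrac12\nabla U\otimes\nabla U-\tfrac12F\,e_2\otimes e_2\Big|^2+f_-U_{,y}^2+U_{,x}^2+h^2|\nabla^2U|^2}.
\end{equation}
A single family of wrinkles $U=\sqrt2\,k^{-1}b(x)\cos ky$ has $\fint U_{,y}^2\dy=b^2$. With $t=hk^2$ it satisfies
\[
 \av{U_{,x}^2+h^2U_{,yy}^2}=h\big(t^{-1}\|b'\|^2+t\|b\|^2\big)\ge2h\|b\|\,\|b'\|,
\]
with equality for $t=\|b'\|/\|b\|$. This explains \eqref{sigma}. The difficulty lies in the oscillating part of the first term in \eqref{excess}. When $b$ is rough on the scale of the wavelength, this part can be as large as $b^2$ times the energy we have kept.

Given functions $b_j\in H^1(I)$, which we may always take non-negative, and numbers $t_j>0$, we write
\begin{equation}\label{XY}
 \rho=\sum_jb_j^2,\qquad X=\sum_jt_j^{-1}b_j'^2,\qquad Y=\sum_jt_jb_j^2,
 \qquad\text{so that}\quad\sigma(\rho)\le\int_IX+Y .
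\end{equation}

\begin{lemma}\label{lm:basic}
\begin{itemize}
\item[(a)] The functional $\sigma$ is positively $1$-homogeneous and countably subadditive, and it vanishes on non-negative constants. If $\sigma(\rho)<\infty$, then $\rho\in W^{1,1}(I)$ and $\int_I|\rho'|\le\sigma(\rho)$.
\item[(b)] Let $\sigma(\rho)<\infty$, $q>1$ and $T>0$. Then $\rho$ has a decomposition \eqref{XY} with $t_j=Tq^j$, $j\ge0$, and $\int_IX+Y\le q\sigma(\rho)+T\int_I\rho$.
\item[(c)] If $\rho_n,\rho\in L^1(I)$ and $\rho_n\rightharpoonup\rho$ as measures, then $\sigma(\rho)\le\liminf\sigma(\rho_n)$.
\item[(d)] We have $\sigma(\min(\rho,R))\le\sigma(\rho)$ for constants $R>0$. Moreover, let \eqref{XY} be a finite decomposition with $t_j\ge1$, let $G>0$ be Lipschitz on $I$, and let $\delta>0$. Then $\min(\rho,G)$ has a decomposition with the same $t_j$ and
\[
 \int_I\tilde X+\tilde Y\le(1+\delta)\int_I(X+Y)+C(G,\delta)\int_I\rho .
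\]
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from the definition and $\int|(b^2)'|\le2\|b\|\|b'\|$.

In (b) we may assume $\sigma(\rho)>0$, since otherwise $\rho$ is constant. Take an almost optimal decomposition, and assign to each non-zero $b$ in it the smallest $t_j\ge\|b'\|/\|b\|$. Then $t_j^{-1}\|b'\|^2+t_j\|b\|^2\le(1+q)\|b\|\|b'\|+T\|b\|^2$. As in \cite{Bella}, we replace all functions with the same $t_j$ by the square root of the sum of their squares. This preserves $\rho$ and $Y$ and does not increase $X$.

For (c) we may assume that $\sigma(\rho_n)$ has a finite limit, and we decompose $\rho_n$ by (b). Along a subsequence each $b_{n,j}$ converges to some $b_j$, weakly in $H^1$ and uniformly. Since $\sum_{j\ge J}\|b_{n,j}\|^2=O(1/t_J)$ uniformly in $n$, we have $\rho=\sum b_j^2$. Hence $\sigma(\rho)\le q\lim\sigma(\rho_n)+T\int\rho$, and we let $q\to1$, $T\to0$.

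For (d), consider a finite decomposition and the vector $a=(t_j^{-1/2}b_j)_j$, so that $X=|a'|^2$. The nearest point projection $\Pi$ onto the ellipsoid $\{\sum t_ja_j^2\le1\}$ is $1$-Lipschitz, and multiplies each coordinate by a factor in $(0,1]$. Thus $\tilde a=\sqrt G\,\Pi(a/\sqrt G)$ gives a decomposition of $\min(\rho,G)$ with $\tilde Y\le Y$ and $|\tilde a'|\le|a'|+|a||G'|/G$. If $t_j\ge1$, then $|a|^2\le\rho$, and the second claim follows. For the first claim take $G=R$ and the optimal $t_j$, and pass from finite to countable decompositions by (c).
\end{proof}

By (d), in the definition of $K_h$ we may assume $\rho\le\|F\|_\infty$.

\section{Upper bound}\label{s:ub}

We first smooth the amplitudes in $x$. Then we construct a deformation from a general family of amplitudes, and finally we choose the family for each of the theorems.

\subsection{Regularization of the amplitudes}

A \emph{mode} is a pair $(b,k)$, where $k>0$ and $b\ge0$ is a function with $b,b'\in L^2(\Omega)$. A \emph{regularization} of the mode is a pair of non-negative functions $\tilde b,\omega\in L^2(\Omega)$ such that $\tilde b(\cdot,y)\in H^2(I)$ for a.e.\ $y$, and
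\begin{equation}\label{reg}
 0\le b-\tilde b\le\omega,\qquad|\tilde b''|\le k^2\omega,\qquad\tilde b'^2\le k^2\,\tilde b\,\omega .
\end{equation}
We approximate from below so that no wrinkles are created where $f<0$.

\begin{lemma}\label{lm:reg}
\begin{itemize}
\item[(a)] Every mode has a regularization with $\langle\tilde b'^2\rangle\le\av{b'^2}$ and $\av{\omega^2}\lesssim k^{-2}\av{b'^2}$.
\item[(b)] Given $b$ and $\epsilon>0$, for all large $k$ there is a regularization with $\langle\tilde b'^2\rangle\le\av{b'^2}+\epsilon$ and $\av{\omega^2}\le\epsilon k^{-2}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Fix $y$, extend $b$ continuously by constants outside $I$, and let $r=1/k$ and $m(x)=\min_{|z-x|\le r}b(z)$. For $x_1<x_2$,
\[
 -\int_{x_1+r}^{x_2+r}(b')_-\le m(x_2)-m(x_1)\le\int_{x_1-r}^{x_2-r}(b')_+ ,
\]
so $\|m'\|_{L^2(\R)}\le\|b'\|$. Let $\varphi$ be a mollifier supported in $[-1,1]$ which is the square of a smooth function. Put $\varphi_r=r^{-1}\varphi(\cdot/r)$, $\tilde b=\varphi_r*m$ and $\omega_0(x)=\int_{x-2r}^{x+2r}|b'|$.

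On $[x-r,x+r]$ we have $m_0\le m\le b(x)$, where $m_0=(b(x)-\omega_0(x))_+$. This gives $0\le b-\tilde b\le\omega_0$. When differentiating $\tilde b$ at $x$ we may subtract the constant $m_0$ from $m$. Hence $|\tilde b''|\lesssim r^{-2}\omega_0$. Since $\varphi_r'^2\lesssim r^{-3}\varphi_r$, the Cauchy--Schwarz inequality also gives
\[
 \tilde b'(x)^2\lesssim r^{-3}\int\varphi_r(x-z)(m(z)-m_0)\ud z\int_{x-r}^{x+r}(m-m_0)\lesssim r^{-2}\,\tilde b(x)\,\omega_0(x).
\]
We take $\omega=C\omega_0$ and note that $\|\omega_0\|\le4r\|b'\|$.

(b) Let $(c,\omega_c)$ be the regularization of $(b,k_0)$ from (a). As $k_0\to\infty$ we have $c\to b$ in $L^2$ and $\av{c'^2}\le\av{b'^2}$, so $c'\to b'$ in $L^2$. Fix a large $k_0$, and let $(d,\omega_d)$ be the regularization of $(b-c,k)$ from (a). Then $\tilde b=c+d$ and $\omega=\omega_d+(k_0/k)^2\omega_c$ have the required properties.
\end{proof}

\subsection{The construction}

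\begin{proposition}\label{prop:ub}
For each $\delta\in(0,1/2)$ there is $C_\delta$ with the following property. Let $h\le\theta\le1$ and $1\le k_*\le\theta/h$. Let $(b_j,k_j)$ be countably many modes with regularizations $(\tilde b_j,\omega_j)$, only finitely many of which have $k_j\le\theta/h$. Suppose that
\[
 \rho:=\sum_jb_j^2\le R,\qquad\sum_{k_j>k_*}b_j^2\le\eta,
\]
and put
\begin{align*}
 \cT&=\sum_j\av{k_j^{-2}\tilde b_j'^2+h^2k_j^2b_j^2},&
 \cT_\theta&=\sum_{k_j>\theta/h}h^2k_j^2\av{b_j^2},\\
 \cO&=\sum_j\av{\omega_j^2},&
 \cO_*&=\sum_j\min(1,k_*/k_j)^{1/2}\av{\omega_j^2}.
\end{align*}
Then
\begin{equation}\label{ub}
 \Delta_h\le(1+C\delta)\big(\cP(\rho)+\cT\big)+C_\delta\Big(h^2R+\theta^2(\cT+\cO)+\eta\theta^{-2}\cT_\theta+\eta\cO+R\cO_*\Big).
\end{equation}
\end{proposition}

\begin{proof}
In this proof the constants in $\lesssim$ and $\sim$ may depend on $\delta$. We call a mode \emph{low} if $k_j\le k_*$, and \emph{high} otherwise.

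\medskip
{\bf Step 1: Removing the shortest waves.} Let $\tilde\rho=\sum_{k_j\le\theta/h}\tilde b_j^2$. Then
\[
 0\le\rho-\tilde\rho\le\sum_{k_j>\theta/h}b_j^2+2\sum_jb_j\omega_j .
\]
The first sum is bounded by $\eta$, and its integral is at most $\theta^{-2}\cT_\theta$. In the second sum we apply the Cauchy--Schwarz inequality to the low and to the high modes separately. This gives
\begin{equation}\label{Ptilde}
 \cP(\tilde\rho)\le(1+\delta)\cP(\rho)+C_\delta(\eta\theta^{-2}\cT_\theta+\eta\cO+R\cO_*).
\end{equation}
From now on we keep only the finitely many modes with $k_j\le\theta/h$.

\medskip
{\bf Step 2: Wave packets.} There are an even integer $M$, a number $\kappa>0$ and an even function $\psi\in C^1(\R)$, all depending on $\delta$, with the following properties. The function $\psi$ is supported in $[-\frac12,\frac12]$, is piecewise quadratic with nodes in $M^{-1}\Z$, is orthogonal to the polynomials of degree at most two, and
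\[
 \int\psi_{,y}^2=1,\qquad\int\psi^2\le(1+\delta)\kappa^{-2},\qquad\int\psi_{,yy}^2\le(1+\delta)\kappa^2 .
\]
Indeed, if $\chi$ is an even cutoff and $\psi_0=\partial_y^3(\chi\sin ny)$, then $\int\psi_0^2\int\psi_{0,yy}^2/(\int\psi_{0,y}^2)^2\to1$ as $n\to\infty$. We approximate $\psi_{0,yy}$ in $L^2(-\frac12,\frac12)$ by even step functions orthogonal to $1,y^2,y^4$, integrate twice, and normalize.

Let $\Lambda$ be a large integer, $s\in\{1,\dots,\Lambda\}$, and $L_n=2^{-s-n\Lambda}$ for $n\ge0$. Put $m_1=\lceil1/\delta\rceil$ and $m_{i+1}=\lceil(1+\delta)m_i\rceil$. Let $i_*$ be maximal with $M(m_1+\dots+m_{i_*})\le2^\Lambda$; then $Mm_{i_*}\ge\delta2^\Lambda/C$. In each interval $[lL_n,(l+1)L_n]\subset\T$, $l\in\Z$, we place adjacent intervals of lengths $Mm_iL_{n+1}$, $1\le i\le i_*$, starting from the left endpoint. We call them the \emph{packets of level $n$}. For such a packet $P$ we denote the center by $z_P$, and we set $L_P=L_n$ and $k_P=\kappa/|P|$. Two packets are either nested or have disjoint interiors.

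Consecutive values of $k_P$ have ratio at most $1+2\delta$, except for one gap between any two successive levels. These gaps lie in the intervals $[(C_0L_n)^{-1},C_0L_n^{-1}]$, and the smallest $k_P$ is at most $C_0/L_0$. Here $C_0$ depends on $\delta$, but not on $\Lambda$ or $s$. Let $\hat k_j$ be the smallest value of $k_P$ with $k_P\ge k_j$. A given $k_j$ lies in a gap for at most $2\log_2C_0+1$ values of $s$, and then $\hat k_j\le C_0^2k_j$. We fix $\Lambda=\Lambda(\delta)$ with $C_0^4(2\log_2C_0+1)\le\delta\Lambda$. Averaging over $s$, we find a value of $s$ for which
\begin{equation}\label{round}
 \sum_jh^2\hat k_j^2\av{b_j^2}\le(1+C\delta)\sum_jh^2k_j^2\av{b_j^2}+C_\delta h^2R .
\end{equation}
Now $|P|\sim L_P\sim1/k_P$. The inequalities \eqref{reg} hold with $\hat k_j$ in place of $k_j$. We have $\hat k_j\lesssim\theta/h$ for all $j$, and $\hat k_j\lesssim k_*$ for the low modes.

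\medskip
{\bf Step 3: The out-of-plane displacement.} Let $H_P(y)=(1-|y-z_P|/L_P)_+$ and $P^*=\supp H_P$. The hat functions with a common value of $k_P$ sum to $1$ and reproduce affine functions. For $v=(v_j)$ we define
\begin{equation}\label{Pnorm}
 |v|_P^2=\frac1{L_P}\int_\T H_P\sum_{j:\,\hat k_j=k_P}v_j^2\dy,
 \qquad\text{so that}\qquad\sum_PL_P|v|_P^2=\int_\T\sum_jv_j^2\dy .
\end{equation}
The functions $\beta_P(x)=|\tilde b|_P$ and $\omega_P(x)=|\omega|_P$ satisfy
\begin{equation}\label{beta}
 \beta_P'^2\le|\tilde b'|_P^2\le k_P^2\beta_P\omega_P,\qquad|\beta_P''|\le2k_P^2\omega_P .
\end{equation}
The first chain follows from \eqref{reg}. The last inequality follows from $\beta_P\beta_P''=(\tilde b,\tilde b'')_P+|\tilde b'|_P^2-\beta_P'^2$; to justify it across the zeros of $\beta_P$, make the same computation for $(\beta_P^2+\epsilon)^{1/2}$ and let $\epsilon\to0$. We define $U\in H^2(\Omega)$ by the finite sum
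\[
 U=\sum_PU_P,\qquad U_P(x,y)=\beta_P(x)\,(L_P|P|)^{1/2}\,\psi\Big(\frac{y-z_P}{|P|}\Big).
\]
If $Q$ has level $n$, the nodes of $U_Q$ lie in $L_{n+1}\Z$. So for $P\subsetneq Q$ the function $U_Q$ is a quadratic polynomial in $y$ on $P$. By the vanishing moments of $\psi$, there are no cross terms in $\int(\partial^\alpha U)^2\dy$ for $|\alpha|\le2$. From \eqref{round}--\eqref{beta} we obtain
\begin{gather}
 \int_\T U_{,y}^2\dy=\int_\T\tilde\rho\dy\quad\text{for every }x,\label{length}\\
 \av{U_{,x}^2+h^2U_{,yy}^2}\le(1+C\delta)\cT+C_\delta h^2R,\qquad
 h^2\av{2U_{,xy}^2+U_{,xx}^2}\lesssim\theta^2(\cT+\cO).\label{quad}
\end{gather}

{\bf Step 4: The in-plane displacement.} Suppose that $N\in L^2(\Omega)$ solves
\begin{equation}\label{eqN}
 N_{,yy}=-\det\nabla^2U-\tfrac12\tilde\rho''.
\end{equation}
Then $Z=Ne_1\otimes e_1+\frac12\tilde\rho\,e_2\otimes e_2-\frac12\nabla U\otimes\nabla U$ is in $L^2$ and satisfies $Z_{11,yy}-2Z_{12,xy}+Z_{22,xx}=0$. By Saint-Venant's theorem \cite{CC}, on every rectangle such a field is the symmetric gradient of an $H^1$ displacement. So $Z=e(w)$ on the strip $I\times\R$. The difference $w(x,y+2)-w(x,y)$ is an infinitesimal rigid motion, and its second component vanishes by \eqref{length}. It is therefore a constant multiple of $e_1$, and we make $w$ periodic by adding an infinitesimal rotation. Now \eqref{excess} and \eqref{length} give
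\begin{equation}\label{almost}
 \Delta_h\le\av{N^2}+\cP(\tilde\rho)+\av{U_{,x}^2+h^2|\nabla^2U|^2}.
\end{equation}

To solve \eqref{eqN} we use the following fact. A measure of total variation $V$ on an interval $J$ which annihilates affine functions is the second derivative of a function supported in $J$ and bounded by $V|J|$. With $[u,v]=u_{,xx}v_{,yy}+u_{,yy}v_{,xx}-2u_{,xy}v_{,xy}$, the right-hand side of \eqref{eqN} is, for fixed $x$,
\[
 -\sum_P\Big(\det\nabla^2U_P+\tfrac12L_P(\beta_P^2)''\delta_{z_P}\Big)
 +\frac12\Big(\sum_PL_P(\beta_P^2)''\delta_{z_P}-\tilde\rho''\Big)
 -\sum_{P\subsetneq Q}[U_P,U_Q].
\]
\begin{itemize}
\item Each term of the first sum is supported in $P$, is even about $z_P$, and has integral zero. By \eqref{beta} its total variation is $\lesssim k_P\beta_P\omega_P$. It contributes $\lesssim\beta_P\omega_P\one_P$ to $|N|$.
\item The second expression equals
\[
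 \frac12\sum_j\int_\T(\tilde b_j^2)''(x,z)\Big(\sum_{P:\,k_P=\hat k_j}H_P(z)\delta_{z_P}-\delta_z\Big)\ud z .
\]
The measure in parentheses annihilates affine functions, and is supported between two neighboring centers. Since $|(\tilde b_j^2)''|\le4\hat k_j^2\tilde b_j\omega_j$, the contribution is $\lesssim\sum_P\beta_P\omega_P\one_{P^*}$.
\item The function $[U_P,U_Q]$ is supported in $P$. It annihilates affine functions, as one sees by moving all $y$-derivatives off $U_P$. By \eqref{beta} it is bounded by a multiple of $k_Pk_Q(\omega_P\beta_Q+\beta_P\omega_Q)$.
\end{itemize}
Thus \eqref{eqN} has a solution with
\begin{equation}\label{Nbound}
 |N|\lesssim\sum_{P\subseteq Q}\frac{|P|}{|Q|}(\omega_P\beta_Q+\beta_P\omega_Q)\one_{P^*}.
\end{equation}

{\bf Step 5: Estimate of $N$.} Fix $x$ and $0\le\phi\in L^2(\T)$ with $\int\phi^2=1$, and let $\phi_P=\inf_{P^*}\cM\phi$. Splitting the modes, we have $\beta_P\le\beta_P^{\rm lo}+\beta_P^{\rm hi}$. As in the proof of the Carleson embedding theorem,
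\begin{equation}\label{carleson}
 \sum_P|P|(\beta^{\rm hi}_P)^2\phi_P^2\lesssim\int_\T\sum_{k_j>k_*}\tilde b_j^2\,(\cM\phi)^2\dy\lesssim\eta,
 \qquad\sum_P|P|(\beta^{\rm lo}_P)^2\phi_P^2\lesssim R .
\end{equation}
Consider the pairs $P\subseteq Q$ whose levels differ by a fixed $m\ge0$, so that $|P|/|Q|\sim r:=2^{-m\Lambda}$. We have $\int_{P^*}\phi\lesssim|P|\phi_P$. The intervals $P^*$ of one level have bounded overlap, so for each $Q$
\[
 \sum_{P\subseteq Q}\frac1{|P|}\Big(\int_{P^*}\phi\Big)^2\lesssim\frac1{r|Q|}\Big(\sum_{P\subseteq Q}\int_{P^*}\phi\Big)^2\lesssim r^{-1}|Q|\phi_Q^2 .
\]
Let $\gamma$ be either $\beta^{\rm lo}$ or $\beta^{\rm hi}$. By the Cauchy--Schwarz inequality, the sum over these pairs satisfies
\[
 r\sum_{P\subseteq Q}(\omega_P\gamma_Q+\gamma_P\omega_Q)\int_{P^*}\phi
 \lesssim r^{1/2}\Big(\sum_P|P|\omega_P^2\Big)^{1/2}\Big(\sum_P|P|\gamma_P^2\phi_P^2\Big)^{1/2}.
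\]
If $\gamma=\beta^{\rm lo}$, only pairs with $k_Q\lesssim k_*$, and hence $k_P\lesssim k_*/r$, contribute. In that case we may replace $\omega_P^2$ on the right by $\min(1,k_*/k_P)^{1/2}\omega_P^2$, at the price of a factor $r^{-1/4}$. We sum over $m$, use \eqref{Nbound} and \eqref{carleson}, take the supremum over $\phi$, square, and integrate in $x$. By \eqref{Pnorm} the result is
\[
 \av{N^2}\lesssim\eta\cO+R\cO_* .
\]
Together with \eqref{Ptilde}, \eqref{quad} and \eqref{almost}, this proves \eqref{ub}.
\end{proof}

In the applications, a decomposition $(b_j,t_j)$ is turned into modes by setting $k_j=(t_j/h)^{1/2}$. Unless stated otherwise we regularize by Lemma~\ref{lm:reg}(a), so that $\cT\le h\av{X+Y}$ and $\cO\lesssim h\av X$.

\subsection{Upper bound in Theorems \ref{thm1} and \ref{thm4}}

Let $\rho=F+\alpha_0+x\alpha_1\ge0$ be bounded, with $\fint\sigma(\rho(\cdot,y))\dy<\infty$. For Theorem~\ref{thm1} we take $\alpha_0=\alpha_1=0$, and boundedness follows from $\sigma(F)<\infty$.

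We may assume $\rho=F$. Indeed, if $f_-\not\equiv0$, then $\alpha_0+x\alpha_1$ is non-negative and has mean zero for a set of $x$ of positive measure, so $\alpha_0=\alpha_1=0$. If $f_-\equiv0$, replacing $f$ by $\rho/2$ does not change $\Delta_h$. This is because $(\alpha_0+x\alpha_1)e_2\otimes e_2$ is the symmetric gradient of the periodic field $(-\partial_y^{-2}\alpha_1,\partial_y^{-1}\alpha_0+x\partial_y^{-1}\alpha_1)$.

We apply Lemma~\ref{lm:basic}(b), with $q=1+\delta$ and $T=\delta$, to $\rho(\cdot,y)$ for a.e.\ $y$. The decompositions can be chosen measurably in $y$: since $\sigma$ is lower semicontinuous, the conclusion of that lemma defines a Borel subset of $L^1(I)\times H^1(I)^{\mathbb N}$, and a Borel subset of a product of Polish spaces has a universally measurable selection (Jankov--von Neumann, see \cite[Section 18]{Kechris}). Thus
\[
 \av{X+Y}\le(1+\delta)\fint_\T\sigma(\rho(\cdot,y))\dy+\delta\av\rho<\infty,
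\]
and the functions $b_j$ do not depend on $h$. We regularize finitely many modes by Lemma~\ref{lm:reg}(b), and the others by Lemma~\ref{lm:reg}(a). If the number of the former grows slowly enough as $h\to0$, then $\cT\le h\av{X+Y}+o(h)$ and $\cO=o(h)$. For fixed $\theta$ we also have $\cT_\theta=h\sum_{t_j>\theta^2/h}t_j\langle b_j^2\rangle=o(h)$. Since $\cP(\rho)=0$, estimate \eqref{ub} with $k_*=1$ and $\eta=R$ gives
\[
 \limsup_{h\to0}\Delta_h/h\le(1+C\delta+C_\delta\theta^2)\av{X+Y}.
\]
We let $\theta\to0$ and then $\delta\to0$.

\subsection{Upper bound in Theorem \ref{thm2}}

For (a), let $\rho\le R:=\|F\|_\infty$ be almost optimal for $K_h$, and decompose it by Lemma~\ref{lm:basic}(b) with $q=2$ and $T=h$. Then $\cT+\cO\lesssim h\sigma(\rho)+h^2R$. Estimate \eqref{ub} with $\delta=1/4$, $\theta=k_*=1$ and $\eta=R$ gives $\Delta_h\le C(R)(K_h+h^2)$.

We turn to (b). In Section~\ref{ss:lb1} we show that $K_h/h\to\sigma(F)$, which is positive because $F$ is not constant. If $\sigma(F)<\infty$, then (b) follows from Theorem~\ref{thm1}. So we assume $h=o(K_h)$. Now $\cO$ need not be small compared with $K_h$, and we have to make $\eta$ small instead. This is possible by the next lemma, which is proved in Section~\ref{s:lemma}.

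\begin{lemma}\label{lm:small}
Let $F=F(x)$ be continuous, and let $\delta,\eta\in(0,1/2)$. There is $C_*=C_*(f,\delta,\eta)$ such that for all small $h$ there are functions $a,p\ge0$ on $I$ with
\[
 \|a\|_{H^1}\le C_*,\qquad p\le\eta,\qquad a^2+p\le\|F\|_\infty+1,
\]
and
\[
 \cP(a^2+p)+h\sigma(p)\le(1+C\delta)K_h+C_*h .
\]
\end{lemma}

We use the mode $(a,h^{-1/2})$, together with the modes obtained from $p$ by Lemma~\ref{lm:basic}(b) with $q=1+\delta$ and a fixed $T>1$. Let $k_*=h^{-1/2}$ and $R=\|F\|_\infty+1$. Then
\[
 \cP(\rho)+\cT\le(1+C\delta)K_h+O(h),\qquad\cO\lesssim K_h+O(h),\qquad\cO_*\lesssim T^{-1/4}K_h+O(h).
\]
By \eqref{ub},
\[
 \limsup_{h\to0}\Delta_h/K_h\le1+C\delta+C_\delta\big(\theta^2+\eta\theta^{-2}+RT^{-1/4}\big).
\]
We let $T\to\infty$ and $\eta\to0$, then $\theta\to0$, and finally $\delta\to0$.

\subsection{Upper bound in Theorem \ref{thm3}}

Given $\delta$, there are $q>1$ and $0\le c\in C_c^\infty(0,\infty)$ such that
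\begin{equation}\label{cascade}
 \sum_{m\in\Z}c(q^mx)^2=1\quad\text{for }x>0,\qquad\int_0^\infty c'^2+c^2\le(2+\delta)\ln q .
\end{equation}
Indeed, by approximating $2xe^{-x}$ in $H^1_0(0,\infty)$ we find $0\le c_0\in C_c^\infty(0,\infty)$ with $\int c_0^2/x=1$ and $\int c_0'^2+c_0^2<2+\delta$. The Riemann sums $S_q(x)=\ln q\sum_mc_0(q^mx)^2$ satisfy $S_q(qx)=S_q(x)$, and tend to $1$ in $C^1_{\rm loc}$ as $q\to1$. We take $c=c_0(\ln q/S_q)^{1/2}$ and extend it by zero.

Let $x_i$ be the jump points of $F$ and $J_i>0$ the heights of the jumps. Let $s_i=\pm1$ indicate the side of $x_i$ on which $F$ is larger. Given $\epsilon>0$, choose numbers $0\le\bar J_i<J_i$, only finitely many of them non-zero, with $\sum(J_i-\bar J_i)\le\epsilon$. Put
\[
 b_m(x)=\sum_i\bar J_i^{1/2}c\big(q^ms_i(x-x_i)\big),\qquad F_1=F-\sum_{m\ge m_0}b_m^2 .
\]
If $m_0$ is large, the terms belonging to different jumps have disjoint supports and $F_1\ge0$. The singular part of $F_1'$ has mass at most $\epsilon$. Hence $|F_1'|\le C_\epsilon\dx+\nu$ for a constant $C_\epsilon$ and a measure $\nu$ with $\nu(I)\le2\epsilon$.

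Apply to $F_1$ the construction from the proof of Lemma~\ref{lm:reg}(a), with $r=h$. It gives a function $p$ with $0\le p\le F_1$ and
\[
 F_1(x)-p(x)+h|p'(x)|\lesssim|F_1'|([x-2h,x+2h]).
\]
Therefore $\int(F_1-p)=O(h)$, and $\slope p(x)\le\cM p'(x)\lesssim C_\epsilon+\int(h+|x-z|)^{-1}\ud\nu(z)$. By Proposition~\ref{prop:slope} below, $\sigma(p)\lesssim\epsilon|\ln h|+O(1)$. So the modes obtained from $p$ with ratio $2$ and $T=1$ contribute at most $C\epsilon h|\ln h|+O(h)$ to $\cT+\cO$.

We add the modes $(b_m,(q^m/h)^{1/2})$ with $q^{m_0}\le q^m\le1/h$. Since $c'^2\le2\|c''\|_\infty c$, they are regularized by $\tilde b_m=b_m$ and a constant multiple $\omega_m$ of $hq^m\one_{\supp b_m}$. These modes contribute $O(h)$ to $\cO$ and, for fixed $\theta$, to $\cT_\theta$. By \eqref{cascade} they contribute at most $(2+\delta)h|\ln h|\sum J_i+O(h)$ to $\cT$. The total satisfies $\rho\le F$ and $\int(F-\rho)=O(h)$, so $\cP(\rho)=O(h)$. Estimate \eqref{ub} with $k_*=1$ and $\eta=R=\|F\|_\infty$ gives
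\[
 \limsup_{h\to0}\frac{\Delta_h}{h|\ln h|}\le(1+C\delta+C_\delta\theta^2)(2+\delta)\sum_iJ_i+C(\delta,\theta,R)\,\epsilon .
\]
We let $\epsilon$, $\theta$ and $\delta$ tend to zero in this order, and recall that $F=2f_+$.

\section{Lower bound}\label{s:lb}

Let $V\in H^2(\Omega)$ have coefficients $a_j(x)$ in the real trigonometric basis which is orthonormal for $\fint_\T$, with wavenumbers $k_j$. Then $\rho=\fint V_{,y}^2\dy=\sum(k_ja_j)^2$, and Plancherel's theorem gives
\begin{equation}\label{fourier}
 h\sigma(\rho)\le\av{V_{,x}^2+h^2V_{,yy}^2},\qquad\|(\sqrt\rho)'\|^2\le\av{V_{,xy}^2}.
\end{equation}

\subsection{Lower bound in Theorems \ref{thm1} and \ref{thm2}}\label{ss:lb1}

Let $f=f(x)$ and $\rho=\fint U_{,y}^2\dy$. As in \cite{Bella}, we apply Jensen's inequality in $y$ to the $(2,2)$ entry in \eqref{excess}. Together with \eqref{fourier} this gives
\begin{equation}\label{lb}
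 E_h(W,U)-\mathcal E_0\ge\cP(\rho)+h\sigma(\rho)+2h^2\|(\sqrt\rho)'\|^2 .
\end{equation}
Hence $\Delta_h\ge K_h$. Clearly $K_h\le h\sigma(F)$. If $K_h/h$ stays bounded along a sequence $h\to0$, then almost optimal $\rho$ converge to $F$ in $L^2$. So $K_h/h\to\sigma(F)$ by Lemma~\ref{lm:basic}(c). This completes the proof of the limit in Theorem~\ref{thm1}, and of Theorem~\ref{thm2}(a) and (b).

\begin{proof}[Proof of Theorem~\ref{thm2}(c)]
For $n\ge1$ let $h_n=2^{-3\cdot2^n}$. Inside $(2^{-n},2^{1-n})$ take $h_n^{-1/2}$ adjacent intervals of length $2h_n$, which we call the blocks of generation $n$. Let $f=A$ on the left half of every block and $f=0$ elsewhere, where $A\ge100$ is a constant. Let $h=h_n$.

On the left half $J$ of each block of generation $m\le n$ put $\rho=2A\min(1,A\operatorname{dist}(x,\partial J)/h)$, and put $\rho=0$ elsewhere. Such a block contributes $\lesssim Ah$ to $\cP(\rho)$, and $\lesssim A\ln(Ah_m/h)$ to $\int\slope\rho$. There are $O(h^{-1/4})$ blocks with $m<n$, and the blocks with $m>n$ have total length $O(h)$. By Proposition~\ref{prop:slope},
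\begin{equation}\label{KA}
 K_h\lesssim h^{1/2}A\ln A\qquad\text{for large }n.
\end{equation}
Suppose that $\Delta_h/K_h\to1$. By \eqref{lb} there are functions $\rho$ with $\cP(\rho)\le2K_h$ and $h^2\|(\sqrt\rho)'\|^2=o(h^{1/2})$. The sum of $(\osc\sqrt\rho)^2$ over the blocks of generation $n$ is at most $2h\|(\sqrt\rho)'\|^2=o(h^{-1/2})$. So $\osc\sqrt\rho\le1$ on at least half of these blocks. On each such block either $\rho\ge A$ throughout, or $\rho\le3A/2$ throughout. In both cases the block contributes at least $A^2h/16$ to $\cP(\rho)$. Thus $K_h\ge A^2h^{1/2}/64$, which contradicts \eqref{KA} if $A$ is large.
\end{proof}

\subsection{Lower bound in Theorem \ref{thm3}}

Let $0\le v\in H^1(0,L)$ with $v(0)=0$, and let $S(v)=\|v\|_{L^2(0,L)}\|v'\|_{L^2(0,L)}$. Then
\begin{equation}\label{coulomb}
 \int_0^L\frac{v^2}x\dx\le S(v)+\frac{v(L)^2}2,\qquad\int_0^L\frac vx\dx\le3S(v)^{1/2}.
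\end{equation}
The first is the classical ground state inequality for the hydrogen atom. It follows by optimizing over $t>0$ in
\[
 0\le\int_0^L\Big(v'-\frac vx+tv\Big)^2\dx=\int_0^L\Big(v'^2+t^2v^2-\frac{2t}xv^2\Big)\dx+\Big(t-\frac1L\Big)v(L)^2 .
\]
For the second we use $v(x)\le x^{1/2}\|v'\|_{L^2}$ when $x\le\|v\|_{L^2}/\|v'\|_{L^2}$, and the Cauchy--Schwarz inequality for the remaining $x$.

Let $\rho=\sum b_j^2\le R$, with $b_j\ge0$, be a decomposition of finite cost, and let $(z,d)\subset I$. With $v_j=(b_j-b_j(z))_+$ we have $(b_j^2-b_j(z)^2)_+=v_j^2+2b_j(z)v_j$. Summing \eqref{coulomb} over $j$ gives
\begin{equation}\label{jumplb}
 \int_z^d\frac{(\rho(x)-\rho(z))_+}{x-z}\dx\le S+6\sqrt{RS}+\frac R2,
 \qquad S:=\sum_j\|b_j\|_{L^2(z,d)}\|b_j'\|_{L^2(z,d)} .
\end{equation}

Now let $\rho\le R=\|F\|_\infty$ and its decomposition be optimal for $K_h$ up to an error $h$. By the upper bound, $\|\rho-F\|^2=O(h|\ln h|)$. Choose disjoint intervals around finitely many jumps of $F$. Consider one of them, say $(-d,d)$, around an upward jump of height $J$ at $0$. Let $r=h\ln^2h$. Since $\|\rho-F\|r^{-1/2}\to0$, we can choose $z\in(-r,0)$ with $\rho(z)\to F(0-)$. The left-hand side of \eqref{jumplb} is at least
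\[
 \int_r^d\frac{F(x)-\rho(z)}{x-z}\dx-\|\rho-F\|r^{-1/2}=(J+o(1))|\ln h| .
\]
So $S\ge(J+o(1))|\ln h|$. Downward jumps are treated by reflection. By the Cauchy--Schwarz inequality, the numbers $S$ of disjoint intervals add up to at most $\sum\|b_j\|\|b_j'\|$. Hence $\liminf K_h/(h|\ln h|)\ge2\sum J_i$, and Theorem~\ref{thm3} follows.

\subsection{Lower bound in Theorem \ref{thm4}}

Suppose that $\Delta_h/h\to\sigma_*<\infty$ along a sequence. Take deformations with excess at most $\Delta_h+h^2$ and $\av U=0$. By \eqref{excess}, $U_{,x}\to0$ in $L^2(\Omega)$ and $\int U_{,y}^2\dy\to\int F\dy$ in $L^2(I)$. Passing to a subsequence, we have $U\rightharpoonup u=u(y)$ in $H^1(\Omega)$, and
\[
 U_{,y}^2\rightharpoonup\mu\ \text{ on }\Omega,\qquad\int_I\big(h^{-1}U_{,x}^2+hU_{,yy}^2\big)\dx\rightharpoonup\nu\ \text{ on }\T
\]
as measures, with $\nu(\T)\le2\sigma_*$. The measures $\mu$ and $F\dx\dy$ have the same marginal in $x$. Moreover $e(w)\to\frac12(F-\mu)e_2\otimes e_2$ in the sense of distributions, so the compatibility condition gives $(\mu-F)''=0$. Hence $\mu=F+A_0+xA_1$, where $A_0,A_1$ are signed measures on $\T$ of total mass zero.

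We claim that for every bounded Borel function $g\ge0$ on $\T$,
\begin{equation}\label{local}
 \sigma(\mu_g)\le\int g\ud\nu,\qquad\text{where}\quad\mu_g(x)=\int gF(x,\cdot)\dy+\int g\ud A_0+x\int g\ud A_1 .
\end{equation}
By approximation and Lemma~\ref{lm:basic}(c), it suffices to consider $g=\chi^2$ with $\chi$ smooth. Let $u_h$ be a mollification of $u$ on the scale $h^{1/4}$, and let $V=\chi(U-u_h)$. Then $V_{,x}=\chi U_{,x}$, and $V_{,yy}=\chi U_{,yy}+O(h^{-1/4})$ in $L^2$. Also $\int V_{,y}^2\dy\rightharpoonup\mu_g-\int gu_{,y}^2\dy$. Adding a non-negative constant does not increase $\sigma$, so \eqref{local} follows from \eqref{fourier} and Lemma~\ref{lm:basic}(c).

Let $B$ be a Borel null set which carries the singular parts of $A_0,A_1,\nu$, and let $a_0,a_1$ be the Lebesgue densities of $A_0,A_1$. We use \eqref{local} with $g=(2r)^{-1}\one_{(y-r,y+r)\setminus B}$ and let $r\to0$, and then we use it with $g=\one_B$. This gives
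\[
 \sigma\big(F(\cdot,y)+a_0(y)+xa_1(y)\big)\le\frac{\mathrm d\nu}{\mathrm dy}(y)\ \text{ a.e.},\qquad\sigma\big(A_0(B)+xA_1(B)\big)\le\nu(B).
\]
The functions $\alpha_i=a_i+A_i(B)/2\in L^1(\T)$ have mean zero, and by subadditivity
\begin{equation}\label{L1}
 \fint_\T\sigma(F+\alpha_0+x\alpha_1)\dy\le\sigma_* .
\end{equation}
Since $\slope F\le\slope(F+\alpha_0+x\alpha_1)+|\alpha_1|$, Proposition~\ref{prop:slope} shows that $\av{\slope F}$ and $\fint\sigma(F)\dy$ are finite. Together with the upper bound, this proves the finiteness criterion.

It remains to replace $\alpha=(\alpha_0,\alpha_1)$ by bounded functions. Choose $r$ so large that the essential values of $\alpha$ on $\{|\alpha|\le r\}$ span the same subspace of $\R^2$ as all its essential values. Since $\int_{|\alpha|\le n}\alpha\to0$, there are vectors $\xi_n\to0$ such that
\[
 g_n=\frac{\one_{|\alpha|\le n}+(\xi_n\cdot\alpha)\one_{|\alpha|\le r}}{1+r|\xi_n|}
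\]
satisfies $\int g_n\alpha=0$. For large $n$ we have $0\le g_n\le1$; moreover $g_n\alpha$ is bounded and $g_n\to1$ a.e. By convexity,
\[
 \sigma\big(F+g_n(\alpha_0+x\alpha_1)\big)\le g_n\,\sigma(F+\alpha_0+x\alpha_1)+(1-g_n)\,\sigma(F).
\]
By \eqref{L1} and dominated convergence, the infimum in Theorem~\ref{thm4} is at most $\sigma_*$.

\section{Scalar variational problem}\label{s:scalar}

The following proposition completes the proof of Theorem~\ref{thm1}. Its proof uses only Lemma~\ref{lm:basic}(a). It is a one-sided analogue of the pointwise characterization of Hardy--Sobolev spaces \cite{KS}, and is based on Lipschitz truncation from below.

\begin{proposition}\label{prop:slope}
For every non-negative $\rho\in L^1(I)$ we have $\sigma(\rho)\sim\int_I\slope\rho\dx$.
\end{proposition}

\begin{proof}
Since $b(x)^2-b(z)^2\le2b(x)(b(x)-b(z))$, any decomposition of $\rho$ satisfies $\slope\rho\le2\sum|b_j|\,\cM b_j'$. The maximal theorem in $L^2$ gives $\int\slope\rho\lesssim\sigma(\rho)$.

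For the converse, we first show that a non-negative $N$-Lipschitz function $g$ satisfies
\begin{equation}\label{lip}
 \sigma(g)\lesssim N\,|\{g>0\}| .
\end{equation}
Let $\chi_0(s)=\cos(\pi s/2)\one_{|s|\le1}$, so that $\sum_{m\in\Z}\chi_0(s-m)^2=1$. The squares of the functions $b_m=\sqrt g\,\chi_0(\log_2g-m)$ add up to $g$. We have $|b_m|\lesssim2^{m/2}$ and $|b_m'|\lesssim N2^{-m/2}$, and both vanish a.e.\ outside $\{2^{m-1}<g<2^{m+1}\}$. Summing over $m$ gives \eqref{lip}.

Now let $\slope\rho\in L^1$, and put
\[
 \rho_N(x)=\essinf_{z\in I}\big(\rho(z)+N|x-z|\big).
\]
The function $\rho_N$ is $N$-Lipschitz and non-decreasing in $N$. Almost everywhere $0\le\rho_N\le\rho$, with equality on $\{\slope\rho\le N\}$. Therefore
\[
 \rho=\essinf\rho+\sum_{n\in\Z}(\rho_{2^{n+1}}-\rho_{2^n}),
\]
and the $n$-th term is non-negative, is $3\cdot2^n$-Lipschitz, and vanishes a.e.\ on $\{\slope\rho\le2^n\}$. By \eqref{lip} and subadditivity, $\sigma(\rho)\lesssim\sum_n2^n|\{\slope\rho>2^n\}|\lesssim\int\slope\rho$.
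\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Here the constants depend on $f$. With the notation of the last proof, $0\le F-F_N\lesssim N^{-\alpha/(1-\alpha)}$ and $\sigma(F_N)\lesssim N$. The choice $N=h^{-(1-\alpha)/(1+\alpha)}$ gives $K_h\lesssim h^{2\alpha/(1+\alpha)}$, and we use $\Delta_h\lesssim K_h+h^2$. For the example, we test $F=(F-\rho)+\rho$ with $\cos(2^n\pi x)$ and integrate the second term by parts. By Lemma~\ref{lm:basic}(a),
\[
 2^{-n\alpha}\lesssim\cP(\rho)^{1/2}+2^{-n}\sigma(\rho).
\]
Taking $2^{-n}\sim h^{1/(1+\alpha)}$ we get $\Delta_h\ge K_h\gtrsim h^{2\alpha/(1+\alpha)}$.
\end{proof}

\section{Proof of Lemma~\ref{lm:small}}\label{s:lemma}

We will find a length $\ell(x)$ such that the modes with $t_j\lesssim1/\ell$ already account for all but a small part of the length to be wasted. Their sum is then a fixed function plus a small fluctuation. We show that this fluctuation can be carried, at almost the same cost, by new modes of small amplitude.

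We need a square function estimate of the type due to Dorronsoro \cite{Dor}. Extend all functions on $I$ by even reflection at $\pm1$, and for $b\in H^1(I)$ let
\[
 \Gamma_rb(x)=\frac1r\sup_{|z|\le r}|b(x+z)+b(x-z)-2b(x)| .
\]
Then, summing over $r=1,\frac12,\frac14,\dots$,
\begin{equation}\label{square}
 \sum_r\|\Gamma_rb\|^2\lesssim\|b'\|^2 .
\end{equation}
To see this, let $b_{(m)}$ be the part of $b$ with frequencies in $[2^m,2^{m+1})$, and let $d(x,z)$ be its second difference. We have $\sup_{|z|\le r}d^2\le2\int_0^r|d\,d_{,z}|\ud z$. With norms taken over a period, Plancherel's theorem then gives
\[
 \|\Gamma_rb_{(m)}\|\lesssim\min\big(r2^m,(r2^m)^{-1/2}\big)\|b_{(m)}'\| .
\]
Now \eqref{square} follows from the triangle inequality and Young's inequality for sequences.

\begin{proof}[Proof of Lemma~\ref{lm:small}]
Let $N=\lceil\delta^{-8}\rceil$, $\eta_n=2^{-n-1}\delta\eta$ for $1\le n\le N$, and $\gamma=\eta_N/32$. Since $F$ is continuous, there is a Lipschitz function $G$ with
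\[
 F+\gamma\le G\le F+2\gamma .
\]
Let $T$ be a large constant depending on $G,\delta,\eta$, and let $h\le\eta_N/T$. The constant $C_*$ may depend on all these quantities, but not on $h$.

We take an almost optimal $\rho$ for $K_h$, decompose it by Lemma~\ref{lm:basic}(b), drop a tail of the series, and apply Lemma~\ref{lm:basic}(d). This gives a finite decomposition \eqref{XY} with $t_j\ge1$, $\rho\le G$, and
\begin{equation}\label{start}
 \mathcal K:=\cP(\rho)+h\int_IX+Y\le(1+C\delta)K_h+C_*h .
\end{equation}

{\bf Step 1: Choice of the length $\ell$.} Let $D(x,\tau)=G(x)-\sum_{t_j\le\tau}b_j^2(x)\ge0$, and
\[
 \ell_n(x)=\min\Big(\frac1T,\ \inf\Big\{\frac1\tau+\delta|x-z|:\ z\in I,\ 0<\tau\le\frac{\eta_n}h,\ D(z,\tau)>\eta_n\Big\}\Big).
\]
The function $\ell_n$ is $\delta$-Lipschitz, and $h/\eta_n\le\ell_n\le1/T$. We claim that for some $n$
\begin{equation}\label{goodlevel}
 h\int_I\frac{\eta_n}{\ell_n}\dx\lesssim\delta^3\mathcal K+hT .
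\end{equation}
Fix $x$; we estimate $\sum_n\eta_n/\ell_n(x)$. The indices with $\ell_n(x)=1/T$ contribute at most $T$. For each other $n$, choose $z_n,\tau_n$ with
\[
 D(z_n,\tau_n)>\eta_n,\qquad\frac1{\tau_n}+\delta|x-z_n|\le2\ell_n(x).
\]
Let $m(\tau)=\sum_{t_j>\tau}b_j^2(x)$, so that $D(x,\tau)=G(x)-\rho(x)+m(\tau)$. Each $n$ falls into one of three cases.
\begin{itemize}
\item[(i)] $G(x)-\rho(x)>\eta_n/8$. Then $F(x)-\rho(x)>\eta_n/16$. As $\eta_n/\ell_n\le\eta_n^2/h$, these indices contribute $\lesssim(F-\rho)^2(x)/h$.

\item[(ii)] $m(\tau_n)>\eta_n/8$. Since $m$ is non-increasing, these indices contribute at most
\[
 2\sum\eta_n\tau_n\le2\int_0^\infty\sum_{\eta_n<8m(\tau)}\eta_n\ud\tau\lesssim\int_0^\infty m(\tau)\ud\tau=Y(x).
\]

\item[(iii)] $D(x,\tau_n)\le\eta_n/4$. Let $r_n$ be the dyadic number in $[2\ell_n(x)/\delta,4\ell_n(x)/\delta)$. For large $T$ we have $r_n\le1$ and $2r_n\Lip G\le\eta_n/4$. Since $D\ge0$,
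\[
 D(z_n,\tau_n)+D(2x-z_n,\tau_n)-2D(x,\tau_n)\ge\eta_n/2 .
\]
We subtract the second difference of $G$, and use $b(x)^2-b(z)^2\le2b(x)(b(x)-b(z))$, to get
\[
 \frac{\eta_n}4\le\sum_{t_j\le\tau_n}\big(2b_j^2(x)-b_j^2(z_n)-b_j^2(2x-z_n)\big)\le2r_n\sum_jb_j(x)\,\Gamma_{r_n}b_j(x).
\]
The numbers $\eta_n^2$ with a common value of $r_n$ add up to at most twice the largest of them. So, by the inequalities of Cauchy--Schwarz and Minkowski, these indices contribute
\[
 \lesssim\frac{\sqrt N}\delta\Big(\sum\frac{\eta_n^2}{r_n^2}\Big)^{1/2}\lesssim\frac{\sqrt N}\delta\sum_jb_j(x)\Big(\sum_r(\Gamma_rb_j(x))^2\Big)^{1/2}.
\]
\end{itemize}
We integrate in $x$, and use \eqref{square} and $2\sum\|b_j\|\|b_j'\|\le\int X+Y$. This gives
\[
 h\sum_{n=1}^N\int_I\frac{\eta_n}{\ell_n}\dx\lesssim\delta^{-1}\sqrt N\,\mathcal K+hT,
\]
and \eqref{goodlevel} follows. We fix such an $n$, and write $\ell=\ell_n$ and $\epsilon=\eta_n$.

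\medskip
{\bf Step 2: Definition of $a$ and $p$.} Let $\phi_j=\frac\pi4\min((t_j\ell-2)_+,2)$. We split each $b_j$ into $b_j^-=b_j\cos\phi_j$ and $b_j^+=b_j\sin\phi_j$, and define $\rho^\pm,X^\pm,Y^\pm$ by \eqref{XY}. Since $|\phi_j'|\le\delta t_j$,
\begin{equation}\label{split}
 \rho^-+\rho^+=\rho,\qquad Y^-+Y^+=Y,\qquad X^-+X^+\le X+\delta^2Y .
\end{equation}
Let $B=\{\ell<2h/\epsilon\}$. For $x\notin B$, the definition of $\ell$ forces $D(x,2/\ell(x))\le\epsilon$. Hence
\begin{equation}\label{offB}
 \rho^-\ge G-\epsilon\quad\text{and}\quad\rho^+\le\epsilon\qquad\text{outside }B.
\end{equation}
Choose non-negative Lipschitz functions $\zeta,\bar\zeta$, depending only on $G$, $\delta$ and $n$, such that $\zeta^2+\bar\zeta^2=1$, $\zeta=0$ on $\{G\le2\epsilon/\delta\}$, and $\bar\zeta=0$ on $\{G\ge3\epsilon/\delta\}$. We may assume $\Lip\zeta\le T$. Define
\[
 v=\max(\rho^--G,-\epsilon)+\frac\epsilon\delta,\qquad a=\zeta\Big(G-\frac\epsilon\delta\Big)_+^{1/2},\qquad p=\bar\zeta^2\rho^-+\zeta^2v+\min(\rho^+,\epsilon).
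\]
Then $(1-\delta)\epsilon/\delta\le v\le\epsilon/\delta$, $\|a\|_{H^1}\le C_*$, and $0\le p\le4\epsilon/\delta\le\eta$. Moreover
\[
 \hat\rho:=a^2+p=\bar\zeta^2\rho^-+\zeta^2\max(\rho^-,G-\epsilon)+\min(\rho^+,\epsilon)\le G+\epsilon\le F+1 .
\]
By \eqref{offB}, $\hat\rho=\rho$ outside $B$. We have $|\hat\rho-F|\le4\epsilon/\delta$ everywhere, since $|\hat\rho-G|\le\epsilon$ where $\bar\zeta=0$, and $G\le3\epsilon/\delta$ elsewhere. Where $f_->0$ we have $\zeta=0$, and so $\hat\rho\le\rho$. As $\epsilon^2|B|\le2h\int\epsilon/\ell$, we conclude that
\begin{equation}\label{Pnew}
 \cP(\hat\rho)\le\cP(\rho)+C\delta^{-2}h\int_I\frac\epsilon\ell\dx .
\end{equation}
By \eqref{XY}, $t_j\ge1$ and Lemma~\ref{lm:basic}(d), the first and the third part of $p$ satisfy
\begin{equation}\label{easy}
 \sigma(\bar\zeta^2\rho^-)\le(1+\delta)\int_I\bar\zeta^2(X^-+Y^-)+C_*,\qquad\sigma(\min(\rho^+,\epsilon))\le\int_IX^++Y^+ .
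\end{equation}

{\bf Step 3: The cost of the fluctuation.} We show that
\begin{equation}\label{fluct}
 \sigma(\zeta^2v)\le(1+\delta)^2\int_I\zeta^2(X^-+Y^-)+C\delta\int_IX^-+C\delta^{-2}\int_I\frac\epsilon\ell\dx+C_* .
\end{equation}
Let $s(x)=\int_{-1}^x(\delta\ell)^{-1}$, and let $\chi_0$ be as in the proof of Proposition~\ref{prop:slope}. The squares of the functions $\chi_0(s(x)-i)$, $i\in\Z$, form a partition of unity on $I$. Their supports have bounded overlap, and at most $C\int(\delta\ell)^{-1}$ of them are non-empty.

Let $J$ be one of these supports, and let $\chi=\zeta\,\chi_0(s-i)$. Since $|\mathrm d\ln\ell/\mathrm ds|\le\delta^2$, the function $\ell$ is comparable to a constant $\ell_J$ on $J$. Thus $|J|\lesssim\delta\ell_J$ and $|\chi'|\lesssim(\delta\ell_J)^{-1}$, so that $\|\chi\|\|\chi'\|\lesssim1$. We use the single amplitude $\chi\sqrt v$. The bounds on $v$ give
\[
 \sigma(\chi^2v)\le2\|\chi\sqrt v\|\,\|(\chi\sqrt v)'\|\le(1+\delta)\|\chi\|\,\|\chi v'\|+C\epsilon/\delta .
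\]
Since $|v'|\le|(\rho^-)'|+|G'|\le2\sqrt{X^-Y^-}+\Lip G$, we have
\[
 \|\chi\|\,\|\chi v'\|\le\int_I\chi^2X^-+\|\chi\|^2\sup_JY^-+\|\chi\|^2\Lip G .
\]
The function $b_j^-$ vanishes where $t_j\ell\ge4$, and therefore
\[
 \big|(\sqrt{Y^-})'\big|^2\le\sum_jt_j\big((b_j^-)'\big)^2\le16\ell^{-2}X^- .
\]
It follows that $|J|(\osc_J\sqrt{Y^-})^2\lesssim\delta^2\int_JX^-$. For each $x\in J$ we have $\sup_JY^-\le(1+\delta)Y^-(x)+2\delta^{-1}(\osc_J\sqrt{Y^-})^2$. Hence
\[
 \|\chi\|^2\sup_JY^-\le(1+\delta)\int_I\chi^2Y^-+C\delta\int_JX^- .
\]
Summing over $i$ proves \eqref{fluct}.

\medskip
Finally we add \eqref{easy} and \eqref{fluct}, and use \eqref{split}, \eqref{Pnew} and \eqref{goodlevel}:
\[
 \cP(a^2+p)+h\sigma(p)\le(1+C\delta)\mathcal K+C\delta^{-2}h\int_I\frac\epsilon\ell\dx+C_*h\le(1+C\delta)\mathcal K+C_*h .
\]
By \eqref{start}, this proves the lemma.
\end{proof}

\end{document}
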